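# A short proof of the Karvonen–Oates theorem on maximum likelihood lengthscales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karvonen and Oates proved that, in noiseless Gaussian process regression with a stationary Sobolev kernel, the maximum likelihood lengthscale is infinite exactly when the data differ from the prior mean by a constant. We give a one-page proof of the full theorem from textbook facts about Fourier transforms and matrices. We bound the covariance matrix above and below by matrices with only two eigenvalues, and both halves of the theorem then follow from one estimate. That estimate also gives a rate at which the lengthscale diverges for nearly constant data. A variant of the proof covers the Gaussian kernel in every dimension.

## 1. The theorem

Fix distinct points $x_1,\dots,x_n\in\mathbb R^d$ with $n\ge2$. Let $\Phi:\mathbb R^d\to\mathbb R$ be continuous and integrable. Suppose that its Fourier transform $\widehat\Phi(\xi)=\int\Phi(x)e^{-i\xi\cdot x}\,dx$ satisfies

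$$
C_1(1+|\xi|^2)^{-\alpha}\le\widehat\Phi(\xi)\le C_2(1+|\xi|^2)^{-\alpha}\qquad(\xi\in\mathbb R^d)\tag{1}
$$

for some $C_1,C_2>0$ and $\alpha>d/2$. This is Assumption 2.2 of [1]. It implies that $\Phi$ is even and $\widehat\Phi$ is integrable.

Given data $Y\in\mathbb R^n$ and a prior mean function $m$, put $y=(Y_j-m(x_j))_{j=1}^n$. The data are *$m$-constant* if all entries of $y$ are equal. For $\lambda>0$, define

$$
K_\lambda=\Big(\Phi\Big(\frac{x_j-x_k}{\lambda}\Big)\Big)_{j,k=1}^n,
\qquad
\ell(\lambda)=y^{\mathsf T}K_\lambda^{-1}y+\log\det K_\lambda .
$$

A maximum likelihood estimate $\lambda_{\rm ML}$ is any minimiser of $\ell$. As in [1], estimates take values in $[0,\infty]$. At the two endpoints $\ell$ is defined by its limits, which we show to exist.

**Theorem 1** (Karvonen and Oates [1, Theorem 2.3]). *Assume (1).*

*(a) If the data are $m$-constant, then $\lim_{\lambda\to\infty}\ell(\lambda)=-\infty$ and $\lambda_{\rm ML}=\infty$.*

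*(b) If the data are not $m$-constant, then $\lim_{\lambda\to\infty}\ell(\lambda)=+\infty$ and $\lambda_{\rm ML}<\infty$.*

### Previous work

The only earlier proof of Theorem 1 that I know is the original one [1, §§7.1–7.4]. It has six auxiliary statements, including a decomposition of $\ell$ into successive conditional means and variances, and it treats (a) and (b) separately. It imports four results:

- the minimum-norm property of interpolation in a reproducing kernel Hilbert space;
- the identification of that space with a Sobolev space;
- the embedding of Sobolev spaces into Hölder spaces;
- a lower bound on the conditional variance from scattered data approximation, taken from [2].

Related work treats large lengthscales through expansions of the kernel at the origin. Berger, De Oliveira and Sansó [3] and Muré [4] study integrated likelihoods for particular kernel families. Barthelmé and Usevich [5] obtain asymptotics of eigenvalues and determinants. Condition (1) alone does not supply the expansions these papers use. Recent work of Pramanick and Karvonen [6] concerns a different limit, $n\to\infty$, for the univariate Gaussian kernel.

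### What is new

The contribution is the proof in Section 2. It has the same hypotheses and conclusions as [1] and uses none of the four results above. It needs no function spaces, conditional variances or decomposition of the likelihood. The idea is to reduce the whole theorem to the matrix inequality (4), whose ingredients each take a few lines.

Those ingredients have precedents. Bounding a kernel matrix through a minorant of the Fourier transform is a classical device of Narcowich and Ward [7] and Schaback [8]. A smooth cutoff appears in [1], where it shows that constants belong to a Sobolev space on a ball. For Matérn kernels, the bound in Step 2 below was obtained by a spectral argument in [4, Appendix C].

Sections 3 and 4 are not needed for Theorem 1. Section 3 proves, for bounded data, a quantitative bound of the kind asked for in [1, Remark 2.4]. Section 4 extends both halves of the theorem to a class of kernels that includes the Gaussian in every dimension. For infinitely smooth kernels, [1, Theorem 5.4] gives only (a), and only for $d=1$.

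## 2. The proof

For symmetric matrices, $M\preceq N$ means that $N-M$ is positive semidefinite. Let $J$ be the $n\times n$ matrix of ones. Then $P=J/n$ is the orthogonal projection onto the constant vectors. Put

$$
Q=I-P,\qquad p=2\alpha-d>0,\qquad q=\min\{1,p/2\}.
$$

Let $g$ be real, even and continuous, with $g$ and $\widehat g$ integrable. For $a\in\mathbb R^n$, Fourier inversion gives

$$
\sum_{j,k}a_ja_k\,g\Big(\frac{x_j-x_k}{\lambda}\Big)
=\frac1{(2\pi)^d}\int\Big|\sum_j a_je^{i\xi\cdot x_j/\lambda}\Big|^2\,\widehat g(\xi)\,d\xi .\tag{2}
$$

Taking $g=\Phi$ shows that $K_\lambda$ is positive definite, since distinct exponentials are linearly independent. Comparing the integrals for $g$ and $\Phi$ shows that

$$
\widehat g\le\widehat\Phi
\quad\Longrightarrow\quad
\Big(g\Big(\frac{x_j-x_k}{\lambda}\Big)\Big)_{j,k}\preceq K_\lambda .\tag{3}
$$

**Lemma 2.** *There is a constant $A\ge1$ such that, for all $\lambda\ge1$,*

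$$
A^{-1}\,(P+\lambda^{-p}Q)\;\preceq\;K_\lambda\;\preceq\;A\,(P+\lambda^{-q}Q).\tag{4}
$$

*Proof.* The positive constants $c_1,c_2,c_3$ below depend only on $\Phi$ and the points.

*Step 1.* Fix an even, smooth, compactly supported function $\psi$ that equals $1$ on the ball $|x|\le\max_{j,k}|x_j-x_k|$. Its Fourier transform is real and decays faster than every power, so (1) gives $c_1\widehat\psi\le\widehat\Phi$ for some $c_1>0$. By (3) with $g=c_1\psi$,

$$
K_\lambda\succeq c_1J=c_1nP .
$$

*Step 2.* Let $g(x)=(C_1/C_2)\lambda^{-p}\Phi(\lambda x)$. By (1),

$$
\widehat g(\xi)=\frac{C_1}{C_2}\,\lambda^{-2\alpha}\,\widehat\Phi(\xi/\lambda)
\le C_1(\lambda^2+|\xi|^2)^{-\alpha}\le\widehat\Phi(\xi).
$$

By (3), and because the fixed matrix $K_1$ is positive definite,

$$
K_\lambda\succeq (C_1/C_2)\lambda^{-p}K_1\succeq c_2\lambda^{-p}I\succeq c_2\lambda^{-p}Q .
$$

Averaging this with Step 1 gives the lower bound in (4).

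*Step 3.* Since $|e^{it}-1|\le\min\{2,|t|\}\le2|t|^q$, Fourier inversion gives

$$
|\Phi(h)-\Phi(0)|\le\frac{2|h|^q}{(2\pi)^d}\int|\xi|^q\,\widehat\Phi(\xi)\,d\xi .
$$

The integral is finite by (1), because $q<2\alpha-d$. So every entry of $K_\lambda-\Phi(0)J$ is $O(\lambda^{-q})$, and hence

$$
K_\lambda\preceq n\Phi(0)P+c_3\lambda^{-q}I\preceq(n\Phi(0)+c_3)(P+\lambda^{-q}Q).\qquad\blacksquare
$$

*Proof of Theorem 1.* If $M\preceq N$ are positive definite, then $N^{-1}\preceq M^{-1}$ and $\det M\le\det N$, as one sees by diagonalising the two quadratic forms simultaneously. For $t>0$, the matrix $P+tQ$ has inverse $P+t^{-1}Q$ and determinant $t^{n-1}$.

Put $r=|Qy|$, the distance from $y$ to the constant vectors, and $B=A|y|^2+n\log A$. Applying (4) to each of the two terms of $\ell$ gives, for $\lambda\ge1$,

$$
A^{-1}r^2\lambda^{q}-p(n-1)\log\lambda-B
\;\le\;\ell(\lambda)\;\le\;
Ar^2\lambda^{p}-q(n-1)\log\lambda+B .\tag{5}
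$$

If the data are $m$-constant, then $r=0$ and the right side tends to $-\infty$. Otherwise $r>0$ and the left side tends to $+\infty$. This proves both limits.

It remains to locate the minimisers. By the Riemann–Lebesgue lemma applied to $\widehat\Phi$, the function $\Phi$ vanishes at infinity. So $K_\lambda\to\Phi(0)I$ as $\lambda\to0$. Thus $K_\lambda$ extends to a continuous family of positive definite matrices on $[0,\infty)$, and $\ell$ is finite and continuous there. In case (a), the only minimiser is therefore $\infty$. In case (b), the minimum is attained and every minimiser is finite. $\blacksquare$

## 3. Nearly constant data and ill-posedness

**Corollary 3.** *Assume (1). For every $R>0$ there are $c,r_0>0$ such that, whenever $|y|\le R$ and $0<r=|Qy|\le r_0$, every maximum likelihood estimate satisfies*

$$
\lambda_{\rm ML}\ge c\,r^{-2q/p^2}.
$$

*Proof.* We may take $B=AR^2+n\log A$ in (5). For $r\le1$, the upper bound at $\lambda=r^{-2/p}$ gives

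$$
\ell(\lambda_{\rm ML})\le A+B-\frac{2q}{p}(n-1)\log\frac1r .
$$

On $[0,1]$ we have $\ell\ge\min_{0\le\lambda\le1}\log\det K_\lambda$, a finite number independent of $y$. So $\lambda_{\rm ML}>1$ once $r$ is small enough. The lower bound in (5) then gives

$$
p(n-1)\log\lambda_{\rm ML}\ge\frac{2q}{p}(n-1)\log\frac1r-A-2B .
$$

Divide by $p(n-1)$ and exponentiate. $\blacksquare$

I do not claim that this exponent is sharp.

The ill-posedness of maximum likelihood prediction now follows by the variance comparison of [1, §2.4]. Fix $x_0\notin\{x_1,\dots,x_n\}$. The predictive variance $v(\lambda)$ at $x_0$ is positive for finite $\lambda$, because the covariance matrix of all $n+1$ points is positive definite. It is at most the mean squared error of predicting the centred process at $x_0$ by its value at $x_1$. Hence

$$
0<v(\lambda)\le2\Phi(0)-2\Phi\big((x_0-x_1)/\lambda\big)\longrightarrow0\qquad(\lambda\to\infty).
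$$

Let non-constant vectors $y^{(k)}$ converge to a constant vector. By Theorem 1(b) and Corollary 3, their fitted predictive variances $v_k$ are positive and tend to $0$. Pass to a subsequence along which $v_{k+1}/v_k\to0$. Whatever their means, normal distributions with these variances have squared Hellinger distance at least

$$
1-\frac{\sqrt2\,(v_kv_{k+1})^{1/4}}{(v_k+v_{k+1})^{1/2}}\longrightarrow1,
$$

although $|y^{(k)}-y^{(k+1)}|\to0$. So, for every choice of minimisers, the predictive distribution is not a uniformly continuous function on the set of data that are not $m$-constant. In particular, it is not Lipschitz.

## 4. Beyond Sobolev kernels

Steps 1 and 2 use the polynomial lower bound in (1), which the Gaussian kernel violates. They can be replaced by a Taylor expansion in the spirit of the flat-limit literature [5]. We expand only on a bounded set of frequencies, so $\Phi$ need not be differentiable.

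**Theorem 4.** *Let $\Phi(x)=\int e^{i\xi\cdot x}\rho(\xi)\,d\xi$, where $\rho\ge0$ is even, integrable, and bounded below by a positive constant on some open ball $U$. Suppose that $\Phi(h)-\Phi(0)=O(|h|^s)$ as $h\to0$, for some $s>0$. Then conclusions (a) and (b) of Theorem 1 hold.*

*Proof.* For $a\in\mathbb R^n$, put $F(\xi)=\sum_ja_je^{i\xi\cdot x_j/\lambda}$. Below, $c$ denotes various positive constants. These and the implied constants are independent of $a$ and $\lambda$. As in (2),

$$
a^{\mathsf T}K_\lambda a=\int|F|^2\rho\ge c\,\|F\|_{L^2(U)}^2 .\tag{6}
$$

In particular $K_\lambda$ is positive definite, since a nonzero analytic function cannot vanish on $U$.

Let $\lambda\ge1$. For multi-indices $\gamma$ with $|\gamma|<n$, put

$$
b_\gamma=\sum_ja_jx_j^\gamma,\qquad S=\sum_{|\gamma|<n}\lambda^{-|\gamma|}|b_\gamma| .
$$

For each $j$, the polynomial $\prod_{k\ne j}\langle x-x_k,\,x_j-x_k\rangle$ has degree $n-1$, is nonzero at $x_j$, and vanishes at the other points. So the linear map $a\mapsto(b_\gamma)$ is injective, and

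$$
S\ge c\,\lambda^{1-n}|a|,\qquad S\ge|b_0|=\Big|\sum_ja_j\Big| .\tag{7}
$$

Taylor's theorem gives, uniformly for $\xi\in U$,

$$
F(\xi)=\sum_{|\gamma|<n}\lambda^{-|\gamma|}b_\gamma\frac{(i\xi)^\gamma}{\gamma!}+O(\lambda^{-n}|a|).
$$

The finitely many monomials here are linearly independent in $L^2(U)$, so the sum has norm at least $cS$. By (7), the remainder is $O(S/\lambda)$. Hence (6) gives $a^{\mathsf T}K_\lambda a\ge cS^2$ for all $\lambda$ beyond a threshold independent of $a$.

By (7), this yields $K_\lambda\succeq cJ$ and $K_\lambda\succeq c\lambda^{2-2n}I$, which replace Steps 1 and 2. The entrywise estimate in Step 3 holds with exponent $s$ by hypothesis. So (4) holds for all large $\lambda$, with $p=2n-2$ and $q=s$. The proof of Theorem 1 now applies, with the Riemann–Lebesgue lemma applied to $\rho$. $\blacksquare$

In every dimension, Theorem 4 covers the Gaussian kernel $e^{-|x|^2}$, the inverse quadratic kernel $(1+|x|^2)^{-1}=\int_0^\infty e^{-t}e^{-t|x|^2}\,dt$, and products of one-dimensional Matérn kernels with a common lengthscale.
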